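# Classification and blowup of solitary waves in the coupled massive Thirring and coupled Soler models with arbitrary nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare et al. found solitary waves of the coupled Soler and coupled massive Thirring models in which the two spinors are proportional, and left their stability open. For every nonlinearity $\kappa>0$ we determine all localized standing waves with complex profiles and frequencies. In general the spinors are not proportional. Every exponentially localized standing wave of either model is unstable by finite-time blowup, whatever its linear spectrum. For polynomial nonlinearities, the initial data that remain near a solitary wave form a nowhere dense set. In the integrable case we obtain the leading term of the lifespan of a perturbed soliton. It is fixed by the imaginary part of the momentum.

## I. INTRODUCTION

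Basu-Mallick and Sinha [1] recently formulated an integrable massive Thirring model (MTM) for two independent spinors. Khare, Cooper, Dawson, Charalampidis and Saxena [2] added a coupled Soler model and extended both to arbitrary nonlinearity $\kappa$. Assuming real profiles, they showed that both spinors are multiples of the single-field wave of Ref. [3]. They anticipated stability properties close to the single-field ones, and named stability as their main open question.

The single-field MTM solitons are orbitally stable [4,5], and spectra for other $\kappa$ are studied in Refs. [6,7]. For the coupled MTM at $\kappa=1$, exact solitons with complex parameters, some of them singular, are known [8]. We know of no stability result for either coupled model.

Our aim is to remove the reality assumption of Ref. [2] and to settle the stability question. The instability arises from a complex singularity that drifts onto the real axis. This mechanism is known for explicit solutions of the complex KdV, complex modified KdV and nonlocal nonlinear Schrödinger equations [9–11]. Here it follows from Lorentz invariance and does not need integrability. We also treat general perturbations, for which there is no explicit solution.

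Section II classifies the standing waves (Result 1). Section III establishes blowup (Result 2), generic instability (Result 3) and the lifespan formula (Result 4), whose derivation is in the Appendix. Section IV treats the nonrelativistic limit, and Section V concludes.

## II. THE COUPLED s-s AND v-v DIRAC EQUATIONS

Let $m,g^2,\kappa>0$ and $J^\mu=\bar\Phi\gamma^\mu\Psi$. The equations of Ref. [2] are
$$(i\gamma^\mu\partial_\mu-m)\Psi+g^2(\bar\Phi\Psi)^\kappa\Psi=0\tag{1}$$
for scalar-scalar (s-s) coupling and
$$(i\gamma^\mu\partial_\mu-m)\Psi+g^2(J_\nu J^\nu)^{(\kappa-1)/2}J_\mu\gamma^\mu\Psi=0\tag{2}$$
for vector-vector (v-v) coupling, together with the same equations with $\Psi\leftrightarrow\Phi$.

The *polynomial cases* are integer $\kappa$ in (1) and odd $\kappa$ in (2). Otherwise the power requires a branch. We allow any branch that is continuous along the solution where the base is nonzero, use the conjugate branch in the $\Phi$ equation, and set the nonlinear term to zero where the base vanishes.

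### A. Reduction to components

As in Ref. [2], take $\gamma^0=\sigma_3$ and $\gamma^1=i\sigma_1$. With
$$\psi_\pm=\Psi_1\pm i\Psi_2,\qquad \chi_\pm=\Phi_1^*\mp i\Phi_2^*,\qquad \partial_\pm=\partial_t\pm\partial_x,$$
both models become
$$i\partial_\pm\psi_\pm=(m-r_\pm)\psi_\mp,\qquad -i\partial_\pm\chi_\pm=(m-r_\mp)\chi_\mp,\tag{3}$$
where
$$r_\pm=g^2\Big[\frac{\chi_+\psi_-+\chi_-\psi_+}{2}\Big]^\kappa\ \ \text{(s-s)},\qquad r_\pm=g^2(\chi_+\psi_+\chi_-\psi_-)^{\frac{\kappa-1}{2}}\chi_\mp\psi_\pm\ \ \text{(v-v)}.$$
These equations are holomorphic in $U=(\psi,\chi)$ away from branch points. The single-field models are the reduction $\chi=\psi^*$.

Since $J^0\pm J^1=\chi_\pm\psi_\pm$, Eq. (3) gives $\partial_\mu J^\mu=0$. The equations are invariant under the scaling
$$(\psi,\chi)\to(A\psi,A^{-1}\chi),\qquad A\in\mathbb C\setminus\{0\},\tag{4}$$
and under the boost
$$(\psi_\pm,\chi_\pm)\to e^{\pm s/2}(\psi_\pm,\chi_\pm)(t\cosh s-x\sinh s,\ x\cosh s-t\sinh s).\tag{5}$$

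A *standing wave* is a solution
$$\Psi=u(x)e^{-i\omega t},\qquad \Phi^*=v(x)e^{i\omega' t},$$
with $\omega,\omega'\in\mathbb C$. The profiles $u,v$ are complex $C^1$ functions that tend to zero at infinity, and neither is identically zero.

If $\omega'\ne\omega$, the nonlinear term carries an extra factor $e^{i\kappa(\omega'-\omega)t}$ and must vanish. Then $u$ solves a linear equation with constant coefficients and cannot decay at both ends. Hence $\omega'=\omega$. Current conservation and decay now give
$$J^1=i(v_1u_2-v_2u_1)=0.\tag{6}$$

To treat the models together, put $N=u_1v_1-\eta u_2v_2$ and
$$\begin{aligned}&\eta=1,&&(a,b)=(m,\omega),&&V=g^2N^\kappa&&\text{(s-s)},\\ &\eta=-1,&&(a,b)=(\omega,m),&&V=g^2(N^2)^{(\kappa-1)/2}N&&\text{(v-v)}.\end{aligned}\tag{7}$$
In both cases $2b=m+\omega-\eta(m-\omega)$, and
$$u_1'=-(m+\omega-\eta V)u_2,\qquad u_2'=-(m-\omega-V)u_1.\tag{8}$$
The profile $v$ obeys the same linear system, and (6) says that its Wronskian with $u$ vanishes. Thus $v$ is a constant multiple of $u$, and by (4) we may take $v=u$. Conservation of current therefore ties the profile of $\Psi$ to that of $\Phi^*$, which need not be a multiple of that of $\Phi$.

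### B. Linear form

Let $W=(m-\omega)u_1^2-(m+\omega)u_2^2$. From (8),
$$N'=-4b\,u_1u_2,\qquad W'=VN'.$$
Integrating from infinity gives $W=VN/(\kappa+1)$.

The function $N$ is not identically zero, since otherwise (8) would have constant coefficients. On a maximal interval where $N\neq0$, define $w=u/\sqrt W$. Then
$$(m-\omega)w_1^2-(m+\omega)w_2^2=1,\qquad h\equiv w_1^2-\eta w_2^2=\frac{\kappa+1}{V}.\tag{9}$$
Using $W'/W=-4bVw_1w_2$ in (8), we get
$$w_1'=-(m+\omega)w_2+Vw_2(\eta+2bw_1^2),\qquad w_2'=-(m-\omega)w_1+Vw_1(1+2bw_2^2).$$
By (9), $\eta+2bw_1^2=(m+\omega)h$ and $1+2bw_2^2=(m-\omega)h$. The system is therefore linear:
$$w_1'=\kappa(m+\omega)w_2,\qquad w_2'=\kappa(m-\omega)w_1.\tag{10}$$
In particular $h$ is finite at every finite $x$, so $N$ cannot vanish at a finite endpoint. The interval is the whole line.

Write $z=x-z_0$ with $z_0\in\mathbb C$, and $\beta=\sqrt{m-\omega}\sqrt{m+\omega}$ with principal roots. For $\omega\ne\pm m$ the general solution of (9) and (10) is
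$$w=\Big(\frac{\cosh\kappa\beta z}{\sqrt{m-\omega}},\ \frac{\sinh\kappa\beta z}{\sqrt{m+\omega}}\Big),\qquad h=\frac{a+b\cosh2\kappa\beta z}{\beta^2}.\tag{11}$$
At the thresholds it is, up to sign,
$$w=\frac{i\,(2\kappa mz,\ 1)}{\sqrt{2m}}\quad(\omega=m),\qquad w=\frac{(1,\ 2\kappa mz)}{\sqrt{2m}}\quad(\omega=-m).\tag{12}$$
Decay requires $|h|\to\infty$. This excludes real $\omega$ with $|\omega|>m$, and also $b=0$. For all other $\omega$ in (11) we have $\operatorname{Re}\beta>0$.

Fix a continuous logarithm of $h$. Solving (7) for $N$ gives $N=c\,[(\kappa+1)/(g^2h)]^{1/\kappa}$, where
$$c=e^{2\pi in/\kappa}\ \ \text{(s-s)},\qquad c=e^{i\pi n(\kappa+1)/\kappa}\ \ \text{(v-v)},$$
and $n\in\mathbb Z$ labels the branch. Restoring the scaling (4), we obtain
$$u=AF,\qquad v=\frac cA F,\qquad F=\Big(\frac{\kappa+1}{g^2}\Big)^{\frac1{2\kappa}}h^{-\frac{\kappa+1}{2\kappa}}\,w.\tag{13}$$

Conversely, suppose $h$ has no real zero. Since $h'=4\kappa b\,w_1w_2$, the factor $W\propto h^{-(\kappa+1)/\kappa}$ obeys $W'/W=-4bVw_1w_2$. The calculation then reverses and gives (8). Also $F\to0$, because $|w|^2=O(|h|)$ at infinity. We have shown the following.

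**Result 1.** *For every $\kappa>0$, standing waves exist exactly when*
$$\omega'=\omega\in\mathbb C\setminus\big((-\infty,-m)\cup(m,\infty)\big),$$
*with $\omega=0$ also excluded in the s-s model. They are precisely the functions (13), with $w$ given by (11) or (12) and any $z_0\in\mathbb C$ for which $h$ has no real zero. They decay like $e^{-\operatorname{Re}\beta\,|x|}$ for $\omega\neq\pm m$, and like $|x|^{-1/\kappa}$ for $\omega=\pm m$.*

The waves of Ref. [2] have $0<\omega<m$, real $z_0$ and $c=1$. For nonreal $\omega$, one spinor grows in time and the other decays, while $J^\mu$ is stationary. In the following examples $c=1$.

### C. s-s model

With $C=\cosh2\kappa\beta z$, the density is
$$J^0=\frac{\omega+mC}{m+\omega C}\Big[\frac{(\kappa+1)\beta^2}{g^2(m+\omega C)}\Big]^{1/\kappa}.$$
For $0<\omega<m$ the nearest zeros of $h$ are at $2\kappa\beta z=\pm\operatorname{arccosh}(m/\omega)\pm i\pi$. The wave is thus regular for $|\operatorname{Im}z_0|<y_*$, where
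$$y_*=\frac{\pi}{2\kappa\beta}.\tag{14}$$
By Cauchy's theorem its charge does not depend on $z_0$ in this strip. For $\operatorname{Im}z_0\ne0$, however, the ratio $F_2/F_1\propto\tanh\kappa\beta z$ is not real, so $\Phi$ is not proportional to $\Psi$.

At $\omega=m$ we have $h=(1-4\kappa^2m^2z^2)/2m$. This gives a regular wave for every nonreal $z_0$ and for no real $z_0$. For $\kappa<2$ its density is integrable. Closing the contour in the half plane free of zeros shows that its charge vanishes.

### D. v-v model

Here
$$J^0=\Big[\frac{(\kappa+1)\beta^2}{g^2(\omega+mC)}\Big]^{1/\kappa}.$$
For $-m<\omega<m$ the central strip of regularity has half-width
$$y_*=\frac{\arccos(-\omega/m)}{2\kappa\beta}.\tag{15}$$
Again the spinors are not proportional when $0<|\operatorname{Im}z_0|<y_*$. For $\kappa=1$, $\omega>0$ and $\pi/(4\beta)<|\operatorname{Im}z_0|<y_*$, the charge density $\operatorname{Re}J^0$ is negative in the tails, although the total charge is positive. This cannot happen for a single field.

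## III. STABILITY

Linearizing (3) about a wave with $\Phi=\Psi$ gives the single-field linearized equations, with $\delta\psi$ and $\delta\psi^*$ treated as independent. The linearized operator and its spectrum are therefore the single-field ones. At this level the expectation of Ref. [2] is correct, but the nonlinear behavior is different.

### A. Blowup for arbitrary $\kappa$

Take any wave of Result 1 with $\omega\neq\pm m$. The zeros of $h$ in the complex $x$ plane form two arithmetic progressions with the nonreal step $i\pi/(\kappa\beta)$. Hence there is a smallest $y_*>0$ such that the line $\operatorname{Im}x=-y_*$ contains a zero. For the waves of Ref. [2] it is given by (14) or (15).

In the strip $-y_*<\operatorname{Im}x\le0$, the function $F$ is holomorphic, and it and all its derivatives decay exponentially. By analytic continuation the standing wave solves (3) for $x$ in this strip and all complex $t$. We may therefore use (5) with the imaginary rapidity $s=i\epsilon$, where $\epsilon>0$ is small. With $F_\pm=F_1\pm iF_2$, this gives
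$$\begin{aligned}\psi_\pm&=A\,e^{\pm i\epsilon/2}\,F_\pm(x\cos\epsilon-it\sin\epsilon)\,e^{-i\omega t\cos\epsilon-\omega x\sin\epsilon},\\ \chi_\pm&=cA^{-1}e^{\pm i\epsilon/2}\,F_\mp(x\cos\epsilon-it\sin\epsilon)\,e^{i\omega t\cos\epsilon+\omega x\sin\epsilon}.\end{aligned}\tag{16}$$

For small $\epsilon$ the decay of $F$ dominates the factors $e^{\mp\omega x\sin\epsilon}$. Thus (16) is a smooth, exponentially localized solution for real $x$ and
$$0\le t<T=\frac{y_*}{\sin\epsilon}.\tag{17}$$
At $t=0$ its $\epsilon$ derivative, and each $x$ derivative of that, is bounded by a constant times $e^{-\operatorname{Re}\beta|x|/2}$. The initial data therefore differ from the standing wave by $O(\epsilon)$ in every Sobolev space $H^n$. The base of the nonlinearity never vanishes for $t<T$, so the usual uniqueness argument along characteristics applies.

At a zero of $h$ we have $w_1^2=\eta w_2^2$, and (9) forces $w_1w_2\ne0$. Hence $h'\neq0$ there, and $|F|$ diverges like the distance to the zero raised to the power $-(\kappa+1)/(2\kappa)$. As $t\to T$, with $\asymp$ denoting two-sided bounds,
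$$\|\Psi\|_{L^\infty}\asymp\|\Phi\|_{L^\infty}\asymp(T-t)^{-\frac{\kappa+1}{2\kappa}},\qquad \|\Psi\|_{L^2}\asymp\|\Phi\|_{L^2}\asymp(T-t)^{-\frac1{2\kappa}}.\tag{18}$$

**Result 2.** *In both models and for every $\kappa>0$, each exponentially localized standing wave has perturbations of size $O(\epsilon)$ in every $H^n$ that blow up at the time (17), at the rates (18). In particular, all the waves of Ref. [2] are unstable.*

For those waves, instability does not depend on our branch convention. The base of the power is positive at $t=0$. Since $h'/h$ is bounded near the real axis, the base stays on the principal branch up to a time $y_1/\sin\epsilon$, with $y_1>0$ independent of $\epsilon$. By then it has an imaginary part of order one, whereas it is real for the unperturbed wave.

### B. Generic initial data

The perturbations (16) are special, so we now consider general data in the polynomial cases. Let $\|\cdot\|$ be the $H^1$ norm. This space is an algebra on which the free flow is unitary. Picard iteration therefore gives a unique maximal solution that depends holomorphically on $U(0)$. It preserves smoothness, propagates with speed at most one, and continues as long as it is bounded.

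Let $S_K$ be the set of data whose solutions exist for all $t\ge0$ and satisfy
$$\|\psi(t)\|\,\|\chi(t)\|\le K.\tag{19}$$
This condition is insensitive to the scaling (4). From (3),
$$\frac{d}{dt}\|\psi\|\le C(\|\psi\|\|\chi\|)^\kappa\|\psi\|,$$
and similarly for $\chi$. A solution obeying (19) therefore cannot blow up. With continuous dependence, this shows that $S_K$ is closed. We claim that all data in its interior give
$$\sup_x|\psi(t,x)|\,|\chi(t,x)|\to0\qquad(t\to\infty).\tag{20}$$

On a ball contained in $S_K$, consider the maps
$$\Pi_t:U(0)\mapsto\psi(t)\otimes\chi(t)$$
into the Hilbert tensor product $H^1\otimes H^1$. They are holomorphic and bounded by $K$. By Cauchy's inequality, their derivatives are bounded uniformly in $t$ on the ball of half the radius. Evaluation at $(x,x)$ is bounded on $H^1\otimes H^1$ uniformly in $x$, so (20) is a closed condition in the smaller ball. It suffices to prove it for smooth data of compact support.

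For such data we use the boost generator, as in Klainerman's vector field method [12]. Let $Z=t\partial_x+x\partial_t\mp\frac12$ on components with index $\pm$. By (5), $ZU$ solves the linearized equations. The bound on the derivative of $\Pi_t$ then gives
$$\|Z\psi\otimes\chi+\psi\otimes Z\chi\|_{L^2\otimes L^2}\le C\qquad(t\ge0).\tag{21}$$

Suppose $|\psi||\chi|\ge\delta>0$ at points $(t_n,x_n)$ with $t_n\to\infty$. For each $n$, rescale by (4) so that $\|\psi(t_n)\|=\|\chi(t_n)\|\le\sqrt K$. Then $|\psi|$ and $|\chi|$ are bounded below at $x_n$. So are their $L^2$ norms, because $|\psi|^2\le\|\psi\|_{L^2}\|\psi_x\|_{L^2}$.

Pair the second factor in (21) with $\chi$ and divide by $t_n\|\chi\|_{L^2}^2$. At $t=t_n$ this gives
$$\psi_x+\frac{x}{t_n}\psi_t=\mu_n\psi+O(1/t_n)\quad\text{in }L^2,$$
for some constants $\mu_n$. They are bounded, since $|x|\le t_n+C$ on the support and $\psi_t$ is bounded in $L^2$ by (3).

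Translate $x_n$ to the origin and pass to a subsequence. Then $x_n/t_n\to\xi\in[-1,1]$ and $\mu_n\to\mu$, and the fields converge weakly in $H^1$ and locally uniformly. Eliminating $\psi_t$ by (3), we find that the limit $f\in H^1$ of $\psi$ satisfies $f(0)\neq0$ and
$$(1\mp\xi)f_\pm'=\mu f_\pm+i\xi(m-r_\pm)f_\mp.\tag{22}$$
Here $r=\max|r_\pm|$ is continuous and integrable, tends to zero at infinity, and vanishes wherever $f$ does. There are three cases.

1. If $|\xi|<1$, put $e=(1-\xi)|f_+|^2+(1+\xi)|f_-|^2$. The mass terms cancel, leaving $e'=2\operatorname{Re}\mu\,|f|^2+O(re)$. Hence $e$ stays away from zero as $x\to+\infty$ if $\operatorname{Re}\mu\ge0$, and as $x\to-\infty$ otherwise.

2. If $\xi=1$ and $\mu\ne0$, then $f_+=-i(m-r_+)f_-/\mu$ and
$$2f_-'=\big[\mu+(m-r_+)(m-r_-)/\mu\big]f_-.$$
The coefficient is a constant plus an integrable function, so no nonzero solution decays at both ends.

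3. If $\xi=1$ and $\mu=0$, then on the open set $\{r<m\}$ we get $f_-=0$, then $f_+=0$, and so $r=0$. By continuity and decay this set is the whole line, and $f\equiv0$.

The case $\xi=-1$ is symmetric. Each case is a contradiction, which proves (20). Data in $S_K$ that violate (20) thus lie on the boundary of a closed set, and such a boundary is nowhere dense.

**Result 3.** *In the polynomial cases of both models, for every $K$, the $H^1$ data whose solutions obey (19) but not (20) form a nowhere dense set. Hence, outside a meagre set of data, either $\|\Psi\|\|\Phi\|$ is unbounded or $|\Psi||\Phi|$ tends uniformly to zero.*

Now take any solitary wave in $H^1$, at rest or moving, and its orbit under translations and (4). Measure the distance to the orbit after undoing these symmetries. A solution that remains at small distance obeys (19) and violates (20). Therefore an open dense set of data fails to remain near the orbit.

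### C. Lifespan in the coupled MTM

For v-v coupling with $\kappa=1$, the blowup time can be found for general perturbations. Let $U_0$ be the initial value of the soliton with $\Phi=\Psi$ and $-m<\omega<m$. Let $T_\epsilon$ be the lifespan of the solution with data $U_0+\epsilon U_1$. The complex momentum of these data is
$$P=-i\int\Phi^\dagger\partial_x\Psi\,dx=\epsilon P_1+O(\epsilon^2),$$
where, with $U_0=(\psi,\chi)$ and $U_1=(\delta\psi,\delta\chi)$,
$$P_1=-\frac i2\sum_\pm\int(\psi_\pm'\,\delta\chi_\pm-\chi_\pm'\,\delta\psi_\pm)\,dx.\tag{23}$$
The calculation in the Appendix gives the following.

**Result 4.** *For every $U_1\in H^2$,*
$$\lim_{\epsilon\to0^+}\epsilon\,T_\epsilon=\frac{\arccos(-\omega/m)}{g^2\,|\operatorname{Im}P_1|},\tag{24}$$
*where the right side is $+\infty$ if $\operatorname{Im}P_1=0$.*

Thus every direction of perturbation outside one real hyperplane leads to blowup, and no fixed direction does so on a time scale shorter than $1/\epsilon$. Single-field perturbations have real $P$, in agreement with Refs. [4,5].

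## IV. NONRELATIVISTIC LIMIT

As $\omega\to m$ from below with $\beta z_0$ fixed, both models give
$$F_1\simeq\Big[\frac{(\kappa+1)(m-\omega)}{g^2}\Big]^{1/(2\kappa)}\operatorname{sech}^{1/\kappa}\kappa\beta(x-z_0),\qquad F_2/F_1=O(\beta).$$
For $0<|\operatorname{Im}\kappa\beta z_0|<\pi/2$ this profile is not a multiple of its conjugate. The nonproportional waves therefore survive in the limit.

For $z_0=0$, Eq. (13) gives $|\partial_x^nF|\le C_n\beta^{n+1/\kappa}e^{-\beta|x|}$, so every $H^n$ norm is $O(\beta^{1/\kappa-1/2})$. Take first $\beta$ and then $\epsilon$ small in Result 2. It follows that *for $\kappa<2$, arbitrarily small data blow up.*

For $\kappa=1$ the data that blow up are even dense in $H^1$. Given any data, approximate them by data of compact support. Cut off small blowup data outside the base of the backward light cone of a singular point, and add them away from that support. Finite propagation speed forces the resulting solution to blow up.

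In the polynomial cases with $\kappa\geq2$, small data are global by the known single-field argument [13]. Free solutions satisfy $\|U\|_X\le C\|U(0)\|$, where $X=L^4_tL^\infty_x\cap L^\infty_tH^1_x$. Duhamel's formula then gives $\|U\|_X\le C\|U(0)\|+C\|U\|_X^{2\kappa+1}$, which closes for small data. In these cases the vacuum is stable although the solitary waves are not.

## V. CONCLUSIONS

We have found all standing waves of the coupled Soler and Thirring models for arbitrary $\kappa$. The proportional waves of Ref. [2] are a real slice of a complex family. An arbitrarily small imaginary velocity makes every exponentially localized member blow up. For polynomial nonlinearities instability is generic, and for the coupled MTM the lifespan obeys (24).

Some questions remain. Away from the integrable case, Result 3 shows that generic solutions leave the solitary wave, but it does not show that they blow up. An analogue of (24) for spectrally stable waves would be of interest. We have also not decided the fate of MTM perturbations with $\operatorname{Im}P_1=0$, or the stability of the threshold waves (12) when $\kappa\neq1$.

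## APPENDIX: BÄCKLUND TRANSFORMATION AND LIFESPAN

We remove the soliton, evolve the small remainder, and restore the soliton. This strategy is due to Mizumachi and Pelinovsky [14] and was applied to the single-field MTM in Ref. [5]. Equation (A2) below is the two-spinor form of the transformation used there. In the coupled model its denominators can vanish.

Rescale to $m=g=1$, and write $\omega=-\cos2\vartheta$ and $\beta=\sin2\vartheta$ with $0<\vartheta<\pi/2$.

### 1. The transformation

Equations (3) are the compatibility conditions of the Lax pair [1]
$$\partial_\pm f=L_\pm f,\qquad L_\pm=i\begin{pmatrix}-\frac12(\lambda^{\pm2}+\chi_\mp\psi_\mp)&-\lambda^{\pm1}\chi_\mp\\ \lambda^{\pm1}\psi_\mp&\frac12(\lambda^{\pm2}+\chi_\mp\psi_\mp)\end{pmatrix}.\tag{A1}$$
Let $f$ and $k$ be nonzero solutions at $\lambda_1$ and $\lambda_2$. Put $D=\lambda_1^2-\lambda_2^2\neq0$, $\Lambda=\lambda_1\lambda_2$, and
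$$\Delta_1=\lambda_1f_1k_2-\lambda_2f_2k_1,\qquad\Delta_2=\lambda_2f_1k_2-\lambda_1f_2k_1.$$
Where $\Delta_1\Delta_2\ne0$, a new solution is
$$\begin{aligned}\tilde\psi_-&=\frac{\Delta_1\psi_-+Df_2k_2}{\Delta_2},&\tilde\chi_-&=\frac{\Delta_2\chi_--Df_1k_1}{\Delta_1},\\ \tilde\psi_+&=\frac{\Delta_2\psi_+-Df_2k_2/\Lambda}{\Delta_1},&\tilde\chi_+&=\frac{\Delta_1\chi_++Df_1k_1/\Lambda}{\Delta_2}.\end{aligned}\tag{A2}$$

To verify this, set $(d,p,q)=(\Delta_2,\,Df_1k_1,\,-Df_2k_2)/\sqrt{\Delta_1\Delta_2}$ and
$$M(\lambda)=\begin{pmatrix}\lambda^2d-\Lambda/d&\lambda p\\ \lambda q&\lambda^2/d-\Lambda d\end{pmatrix}.$$
The matrix $M(\lambda_1)$ has kernel $f$ and range $k$, while $M(\lambda_2)$ has kernel $k$ and range $f$. Hence $\det M=(\lambda^2-\lambda_1^2)(\lambda^2-\lambda_2^2)$. Both $M$ and $L_\pm$ are conjugated by $\sigma_3$ under $\lambda\to-\lambda$.

Since $\partial_\pm M+ML_\pm$ annihilates the same kernels, the traceless matrices $\tilde L_\pm=(\partial_\pm M+ML_\pm)M^{-1}$ have no poles at $\pm\lambda_{1,2}$. They are thus quadratic polynomials in $\lambda^{\pm1}$, with the same leading term and parity as $L_\pm$.

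In $\tilde L_+M=\partial_+M+ML_+$, the order $\lambda^3$ gives
$$\tilde\psi_-=\psi_-/d^2-q/d,\qquad\tilde\chi_-=d^2\chi_--dp.$$
Eliminate $\partial_+d$ between the $(1,1)$ entries at orders $\lambda^2$ and $\lambda^0$. This shows that the diagonal term $\chi_-\psi_-$ is replaced by
$$\chi_-\psi_--(p\psi_-+q\tilde\chi_-)/d=\tilde\chi_-\tilde\psi_-,$$
as required. The same calculation for $\tilde L_-$, with $(\lambda,d,p,q)\to(1/\lambda,1/d,-p/\Lambda,-q/\Lambda)$, gives the second line of (A2). Hence $\tilde L_\pm$ is a compatible pair of the form (A1), and the new fields solve (3).

Only the directions of $f$ and $k$ enter (A2). The ranges of $M$ show that a multiple of $k$ solves the new system at $\lambda_1$, and a multiple of $f$ solves it at $\lambda_2$. Exchanging $f$ and $k$ sends $(\Delta_1,\Delta_2)$ to $(-\Delta_2,-\Delta_1)$ and inverts (A2).

Start from zero fields, with $\lambda_{1,2}=e^{\pm i\vartheta}$ and the initial directions $f=(1,-e^{-\beta x})$, $k=(-e^{-\beta x},1)$. Then (A2) gives the soliton $U_0$, which we center at the origin:
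$$\psi_+=\chi_-=\frac{i\beta}{s_+},\qquad\psi_-=\chi_+=-\frac{i\beta}{s_-},\qquad s_\pm=\sinh(\beta x\pm i\vartheta).$$

### 2. Removing the soliton

At fixed time, the ratio $\Gamma$ of the second to the first component of a solution of (A1) obeys
$$\Gamma'=G\equiv\tfrac i2\big[(\lambda+\chi_-\Gamma)(\psi_-+\lambda\Gamma)-(\lambda^{-1}+\chi_+\Gamma)(\psi_++\lambda^{-1}\Gamma)\big].\tag{A3}$$
For $U_0$ and $\lambda=e^{i\vartheta}$, one solution is $\Gamma=-e^{\beta x}$. With $R=s_+/s_-$, the four factors in (A3) are then $e^{-i\vartheta}/R$, $\Gamma e^{-i\vartheta}R$, $e^{i\vartheta}R$ and $\Gamma e^{i\vartheta}/R$. Setting $\rho=1/(\Gamma s_+s_-)$, we find
$$G_\Gamma=\beta-i(R-R^{-1})=-\rho'/\rho,$$
$$\int\rho\,\lambda G_\lambda\,dx=i\int(s_+^{-2}+s_-^{-2})\,dx=-\frac{4i}{\beta}.\tag{A4}$$

For nearby $(\lambda,U)$ we seek a solution in the direction
$$\frac{(1,\Gamma)+\zeta(-\Gamma,1)}{\sqrt{1+\Gamma^2}},\qquad\Gamma=-e^{\beta x},\quad\zeta\in H^1.$$
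The Riccati equation for $\zeta$ is polynomial in $(\zeta,U)$ with bounded coefficients, and its constant term decays exponentially. It therefore defines a smooth map of $(\zeta,\lambda,U)\in H^1\times\mathbb C\times H^1$ into $L^2$, near the unperturbed point. Its derivative in $(\zeta,\lambda)$ there is
$$(\zeta,\delta\lambda)\mapsto\nu^{-1}\big[(\nu\zeta)'-\rho\,G_\lambda\,\delta\lambda\big],\qquad\nu=\rho(1+\Gamma^2),\quad|\nu|\asymp e^{-\beta|x|}.$$

The operator $\zeta\mapsto\nu^{-1}(\nu\zeta)'$ maps $H^1$ bijectively onto $\{j\in L^2:\int\nu j=0\}$. Indeed, integrating from the nearer infinity gives an inverse whose kernel is bounded by $Ce^{-\beta|x-y|}$. By (A4), $\delta\lambda$ supplies the missing dimension. The implicit function theorem now gives $\zeta$ and $\lambda_1$ depending smoothly on $\epsilon$.

The solvability condition $\int\rho\,(G_\lambda\delta\lambda+G_UU_1)\,dx=0$ yields
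$$\frac{d\log\lambda_1}{d\epsilon}\Big|_0=-\frac\beta8\int\Big[\frac{e^{\beta x-i\vartheta}\delta\chi_--e^{-\beta x+i\vartheta}\delta\psi_+}{s_-^2}+\frac{e^{-\beta x-i\vartheta}\delta\psi_--e^{\beta x+i\vartheta}\delta\chi_+}{s_+^2}\Big]dx.$$
The reciprocal ratio obeys (A3) with $i\to-i$ and $\psi\leftrightarrow\chi$. The same argument therefore gives a direction at $\lambda_2$ near $e^{-i\vartheta}$, and the same formula with $\vartheta\to-\vartheta$ and $\delta\psi\leftrightarrow\delta\chi$. Adding the two formulas, with $c_\pm=\cosh(\beta x\pm i\vartheta)$, and using (23), we obtain
$$\frac{d\log\Lambda}{d\epsilon}\Big|_0=-\frac\beta4\int\Big[\frac{c_-(\delta\chi_--\delta\psi_+)}{s_-^2}+\frac{c_+(\delta\psi_--\delta\chi_+)}{s_+^2}\Big]dx=-\frac{P_1}{2\beta}.\tag{A5}$$

Apply (A2) to $U_0+\epsilon U_1$ with these two directions. The denominators are bounded away from zero, and the result vanishes at $\epsilon=0$. We obtain data $\hat U\in H^2$ with $\|\hat U\|=O(\epsilon)$.

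### 3. Restoring the soliton

Fix $\tau_0>0$ and let $0\le\tau=\epsilon t\le\tau_0$. Since $\frac d{dt}\|\hat U\|\le C\|\hat U\|^3$, the solution $\hat U$ exists and is $O(\epsilon)$ throughout this interval. Let $f,k$ solve (A1) for $\hat U$, starting from the two directions above, exchanged. Then (A2) gives a classical solution with data $U_0+\epsilon U_1$.

For $\hat U$ and $\lambda=\lambda_j$, the constant linear coefficient $\frac i2(\lambda^2-\lambda^{-2})$ in (A3) has real part close to $\mp\beta$. At each time, contraction in $H^1$ therefore gives two solution directions $(1,a_1)$ and $(a_2,1)$ with $\|a_1\|,\|a_2\|=O(\epsilon)$. For any other direction $(1,a_1)+Y(a_2,1)$, the spatial equation gives
$$\partial_x\log Y=\tfrac i2(\lambda^2-\lambda^{-2})+O\big(|\hat U|^2+|a_1|^2+|a_2|^2\big).$$

Thus $|Y|$ tends to zero at one end of the line and to infinity at the other. The two distinguished directions are the only ones that approach the same coordinate axis at both ends. The time evolution preserves this property, because $L_\pm$ become diagonal as $|x|\to\infty$. It therefore transports these two directions, and
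$$\partial_t\log Y=\tfrac i2(\lambda^2+\lambda^{-2})+O(\epsilon^2).$$

Let $Y_1$ be $Y$ for $f$, and let $Y_2$ be $1/Y$ for $k$. Both equal $-1+O(\epsilon)$ at the origin. Integrating first in $t$ and then in $x$, we find
$$\log|Y_j|=-(\beta+O(\epsilon))x+O(1).\tag{A6}$$
With (A5), we also find
$$\begin{aligned}Y_1Y_2&=\exp\Big\{\frac{iD}{2\Lambda}\big[(\Lambda+\Lambda^{-1})x+(\Lambda-\Lambda^{-1})t\big]+O(\epsilon)\Big\}\\&=\exp\{-2\beta x+P_1\tau+O(\epsilon)(1+|x|)\}.\end{aligned}$$

Normalize the directions so that
$$f=(1,Y_1)+O(\epsilon)(1+|Y_1|),\qquad k=(Y_2,1)+O(\epsilon)(1+|Y_2|).$$
By (A6), $|f||k|\asymp1+|Y_1Y_2|$, and so
$$\Delta_{1,2}=e^{\pm i\vartheta}-e^{\mp i\vartheta}Y_1Y_2+O(\epsilon)(1+|Y_1Y_2|).$$
Outside a fixed interval $|x|\le\ell$, this gives $|\Delta_j|\asymp|f||k|$, so (A2) is bounded there. Inside the interval, as $\epsilon\to0$,
$$\Delta_{1,2}\to e^{\pm i\vartheta}-e^{\mp i\vartheta}e^{-2\beta x+P_1\tau}\quad\text{uniformly}.\tag{A7}$$

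The limits have no zero for $\tau<\tau_*=2\vartheta/|\operatorname{Im}P_1|$. Before the first zero of $\Delta_1\Delta_2$, the solution (A2) is bounded on compact time intervals. By uniqueness along characteristics it is the $H^1$ solution. Hence $\liminf\epsilon T_\epsilon\ge\tau_*$.

If $\operatorname{Im}P_1\ne0$, take $\tau_0>\tau_*$. The map $(x,\tau)\mapsto-2\beta x+P_1\tau$ is then a real linear isomorphism onto $\mathbb C$. One of the limits (A7) has an isolated zero at $\tau=\tau_*$ with winding number $\pm1$. Winding numbers survive uniformly small perturbations, so the corresponding $\Delta_j$ has a zero that tends to this point.

At the first zero of $\Delta_1\Delta_2$, the products $f_2k_2=Y_1+O(\epsilon)$ and $f_1k_1=Y_2+O(\epsilon)$ are bounded away from zero, while $\hat U=O(\epsilon)$. The numerators in (A2) therefore do not vanish, and both spinors become unbounded. Thus $\epsilon T_\epsilon\to\tau_*$. Restoring $m$ and $g$ gives (24).
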